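# Strategy-proof stable matching with ties: beating 3/2, and the 1 + 1/e threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamada, Miyazaki and Yanagisawa determined how well deterministic man-strategy-proof mechanisms can approximate a maximum stable matching. The best ratio is 3/2 if only men have ties, and 2 otherwise. We give one linear-time randomized mechanism, stable and group strategy-proof for every outcome of its coins, that beats both bounds. Its ratio is below 1.401 if only men have ties, e/(e−1) if only women have ties, and below 1.684 in general. The ratio e/(e−1) is optimal. If only men have ties and women have capacities at least K, a deterministic variant has ratio $1+(1+1/K)^{-K}$. The limit 1 + 1/e is the true computational threshold: we prove that beating it is Unique-Games-hard, even without incentive constraints. The previous hardness bound was 5/4.

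## 1. Introduction

Each man and each woman has a preference list, which is a weak order on a subset of the other side. A matching consists of mutually acceptable pairs. A mutually acceptable pair *blocks* it if each member is unmatched or strictly prefers the other to their partner. A matching is *stable* if no pair blocks it. OPT is the largest size of a stable matching.

Incentives always refer to the men.

- A deterministic mechanism is *group strategy-proof* if no set of men can misreport so that all of them are strictly better off.
- A randomized mechanism is *universally group strategy-proof* if it is a lottery, independent of the reports, over such mechanisms.
- It is *strategy-proof in expectation* if, for every j, no misreport raises a man's probability of getting a partner from the first j indifference classes of his true list. This is a weaker requirement.

A mechanism has *ratio* r if its output M is always stable and $\mathrm{OPT}\le r\,\mathbb E|M|$ on every instance.

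### Previous results

Hamada, Miyazaki and Yanagisawa [HMY] gave group strategy-proof mechanisms with ratio 3/2 when only men have ties, and ratio 2 in general. They proved both ratios optimal for deterministic mechanisms, the second even when only women have ties. Yokoi [Yo] extended these ratios to capacities and laminar constraints.

I know of better strategy-proof ratios only in special cases. Random tie-breaking has ratio 10/7 when women are strict and each man has at most one tie, of length two [HIMY04]. In house allocation, where one side has no preferences, Krysta et al. [KMRZ] achieve e/(e−1). They prove a lower bound of 18/13, and a lower bound of e/(e−1) for a restricted class of mechanisms.

Without incentives, the best polynomial-time ratios are 3/2 in general [McD] and 1 + 1/e for one-sided ties [LP]. The latter algorithm solves a linear program. The best ratio I know for one-sided ties without linear programming is 13/9 [BPS].

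Under the Unique Games Conjecture (UGC), the known hardness bounds are 5/4 for one-sided ties and 4/3 in general [HIMY07, Ya]. Hardness 3/2 in general is known under stronger variants of the conjecture [DMM].

### New results

**Theorem 1.** There is a linear-time, universally group strategy-proof mechanism whose ratio is

- (a) less than 1.401 if the women's lists are strict;
- (b) at most $e/(e-1)<1.582$ if the men's lists are strict;
- (c) at most $(5+\sqrt3)/4<1.684$ on all instances.

**Theorem 2.** Suppose the women's lists are strict and every woman has capacity at least K (the hospitals/residents model). There is a deterministic group strategy-proof mechanism with ratio $1+(1+1/K)^{-K}$. It runs in time polynomial in the number of men and the total capacity.

The case K = 1 is the main upper bound of [HMY]. The ratio is 13/9 for K = 2 and tends to 1 + 1/e.

**Theorem 3.** No mechanism that is strategy-proof in expectation has ratio below e/(e−1), even if the men's lists are strict and running time is unlimited.

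**Theorem 4.** Assume the UGC. If only men have ties, it is NP-hard to approximate OPT within any constant below 1 + 1/e. This holds even if the women's lists follow one common strict order and all capacities equal any fixed K. With ties on both sides, it is NP-hard to approximate OPT within any constant below 3/2.

Theorem 4 matches the algorithm of [LP], so it settles the approximability of one-sided ties under the UGC. A proof of the UGC was recently announced [OAI]. Given that result, Theorem 4 is unconditional NP-hardness.

| Ties | Previous strategy-proof ratio | New ratio | Lower bound proved here |
|---|---|---|---|
| men only | 3/2 | 1.401 | 1 + 1/e ≈ 1.368 (computational) |
| men only, capacities ≥ K | 3/2 | $1+(1+1/K)^{-K}$, deterministic | 1 + 1/e (computational) |
| women only | 2 | e/(e−1) | e/(e−1) |
| both sides | 2 | 1.684 | e/(e−1) |

### Sources of ideas

The mechanism uses Király's promotion idea [Ki], in the strategy-proof form of [HMY], written with duplicated contracts as in [Yo]. Its priorities come from the online matching algorithms RANKING [KVV] and BALANCE [KP].

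The analysis adapts the gain-sharing method of [DJK], which is also used in [KMRZ]. That method needs two monotonicity properties. In a two-sided market they hold in opposite extreme stable matchings, so the proof of Theorem 1(a) uses both extremes at once.

Theorem 3 uses triangular instances, like those of [KVV] and of the bound for envy-free mechanisms in [BM]. The gadget in Theorem 4 is modelled on the integrality gap example of [IMY], and its decoding follows [DS, KR]. The new ingredient there is to let men rank women by distance in the unique game. This removes the need for an expansion assumption.

## 2. Strict markets

A *strict market* G is a bipartite multigraph on men and women. Its edges are called *contracts*. Each agent strictly orders their own contracts and prefers all of them to being unmatched. A matching is stable if no contract is preferred by both its endpoints to their outcomes. We use three standard facts [HM, HK].

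- **(F1)** Deferred acceptance, with either side proposing and in any order of proposals, returns the stable matching that is best for every proposer.
- **(F2)** All stable matchings cover the same agents.
- **(F3)** Deferred acceptance is group strategy-proof for the proposing side.

*Truncating* a list means deleting a final segment of its contracts. Deleting an agent is a special case.

**Lemma 5.** Let a and a′ be agents on opposite sides of G.

1. Truncating a's list lowers the size of the stable matchings by 0 or 1. If a′ is matched after the truncation, then a′ was matched before it.
2. The best stable outcome of a′ in G is at least as good as in G − a.
3. Let ξ be a contract between a and a′. If a′ prefers ξ to their best stable outcome in G − a, then the best stable outcome of a in G is at least as good as ξ.

*Proof.* (1) Let a's side propose in G, and postpone a's proposals beyond the cut for as long as possible. This first produces the outcome of the truncated market. In the rest of the run, matched receivers stay matched. Unmatched proposers other than a have exhausted their lists, so they stay unmatched.

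(2) Suppose a′ holds ξ in a stable matching of G − a. Truncate the list of a′ just after ξ, obtaining G′. The matching is still stable in G′ − a. By (1), a′ is matched in a stable matching of G′. That matching is stable in G, because a′ prefers it to all deleted contracts.

(3) Let a's side propose, and let a report only ξ. If a ended unmatched, the outcome would be stable in G − a, and ξ would block it under the reported lists. So a obtains ξ. By (F3), a does at least as well by reporting truthfully. ∎

## 3. The mechanism

Give each man m a priority $y_m$ and each woman w a priority $z_w$, independently and uniformly from [0,1]. Form a strict market G with two contracts, (m,w,0) and (m,w,1), for each mutually acceptable pair. The last coordinate is the *level*. Contracts are ordered lexicographically.

- A man compares first by his own list, then prefers level 1 to level 0, then prefers larger $z_w$.
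- A woman first prefers level 0 to level 1, then compares by her own list, then prefers larger $y_m$.

Run man-proposing deferred acceptance in G and output the matched pairs M.

Only the order of the priorities matters, so two random permutations suffice. The lists can be built by bucket sorting, and the running time is linear.

**Stability.** If (m,w) blocked M, then (m,w,0) would block in G.

**Incentives.** Fix the priorities. A man's report affects only which contracts he accepts and how he orders them. A strictly better partner means a strictly better contract in his true order. So (F3) gives group strategy-proofness.

**Normalization for the analysis.** Fix a maximum stable matching $M^*$ of the given instance, and let $n=|M^*|$. Delete the agents not covered by $M^*$. Cut each man m's list after the indifference class containing $M^*(m)$.

For every choice of priorities these operations are truncations in G, so by Lemma 5(1) they do not increase |M|. Also, $M^*$ remains stable. We may therefore assume that $M^*$ is perfect and that each man m weakly prefers every acceptable woman to $M^*(m)$. Stability of $M^*$ then gives, for every acceptable pair (m,w):

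$$\text{if } w \text{ strictly prefers } m \text{ to } M^*(w),\ \text{ then } m \text{ is indifferent between } w \text{ and } M^*(m).\tag{1}$$

We will assign to outcomes *values* in the ordered set $\{\bot\}\cup[0,1]\cup\{\top\}$. The least element ⊥ means unmatched, and ⊤ is the greatest element. A nondecreasing function $g:[0,1]\to[0,1]$ is always extended by $g(\bot)=0$ and $g(\top)=g(1)$.

## 4. Ties in the men's lists only

Call a contract (m,w,0) *low* if m is indifferent between w and $M^*(m)$, including the case $w=M^*(m)$. Its value is $z_w$. All other contracts have value ⊤. A man always prefers an outcome of larger value. Since women are strict, (1) gives:

$$\text{for } (m,w)\in M^*,\ \text{ every contract that } w \text{ weakly prefers to } (m,w,0) \text{ is low.}\tag{2}$$

### A gain function

**Lemma 6.** Let $c=1/2.498<0.401$ and $\rho=1-c$. There is a nondecreasing $g:[0,1]\to[\rho/2,\rho]$ with $g(1)=\rho$ such that

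$$\int_0^1(1-g(t))\,dt\ge\rho,\tag{3}$$

$$g(\theta)+\int_\theta^1\Big(c+\min\{\rho-g(t),\;g(t)-g(\theta)\}\Big)dt\ge\rho\qquad(0\le\theta\le1).\tag{4}$$

*Proof.* Put $B=0.749$, so that $\rho=2Bc$. Let $\varphi(x)=x-x^2/4+x^3/16$. This function is increasing, and $\varphi(B)<1$. Define

$$b(t)=\varphi^{-1}\big(\min\{1-t,\varphi(B)\}\big)\in[0,B],\qquad g(t)=\rho-c\,b(t).$$

Then

$$\int_0^1 b=\int_0^B(1-\varphi)=B-\frac{B^2}2+\frac{B^3}{12}-\frac{B^4}{64}>0.4985>2B-1 .$$

Since $1-g=c(1+b)$, this proves (3).

For (4), put $\beta=b(\theta)$. We must show that

$$1-\theta+\int_\theta^1\min\{b(t),\beta-b(t)\}\,dt\ge\beta.$$

We have $1-\theta\ge\varphi(\beta)$. Substituting $t=1-\varphi(x)$ and using $\varphi'(x)\ge1-x/2$, the integral is at least

$$\int_0^\beta\min\{x,\beta-x\}\,(1-x/2)\,dx=\frac{\beta^2}4-\frac{\beta^3}{16}=\beta-\varphi(\beta).\qquad∎$$

### Proof of Theorem 1(a)

Let μ and ν be the man-optimal and woman-optimal stable matchings of G. Both have size |M|. Let v(m) be the value of m's outcome in μ. Let A be the set of women who hold a low contract in ν.

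A man m who is unmatched or holds a low contract in ν prefers $(m,M^*(m),1)$ to his outcome. So $M^*(m)$ is matched in ν. There are $n-|M|+|A|$ such men, and hence

$$|A|\le 2|M|-n.\tag{5}$$

For $(m,w)\in M^*$ define

$$\Phi_{mw}=g(v(m))+(\rho-g(z_w))\cdot\mathbf 1[w\text{ holds a low contract in }\mu]+c\cdot\mathbf 1[w\in A].$$

All three terms are nonnegative. When we sum over $M^*$, each contract of μ contributes exactly ρ to the first two terms. So by (5),

$$\sum_{(m,w)\in M^*}\Phi_{mw}=\rho|M|+c|A|\le(1+c)|M|-cn .$$

It suffices to prove $\mathbb E\,\Phi_{mw}\ge\rho$ for each pair, since this gives $n\le(1+c)\,\mathbb E|M|$.

Fix $(m,w)\in M^*$ and all priorities except $z_w$. Let θ be the value of m's best stable outcome in G − w. It does not depend on $z_w$. By Lemma 5(2), $v(m)\ge\theta$ for every $z_w$, so $\Phi_{mw}\ge g(\theta)$ always.

Now suppose $z_w>\theta$. By Lemma 5(3), w's contract in ν is at least as good as (m,w,0). By (2), $w\in A$. There are two possibilities in μ.

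- If w holds a low contract in μ, then $\Phi_{mw}\ge g(\theta)+\rho-g(z_w)+c$.
- Otherwise, by (2), she prefers (m,w,0) to her outcome in μ. Stability of μ gives $v(m)\ge z_w$, so $\Phi_{mw}\ge g(z_w)+c$.

Thus, whenever $z_w>\theta$,

$$\Phi_{mw}\ge g(\theta)+c+\min\{\rho-g(z_w),\;g(z_w)-g(\theta)\}.$$

Now average over $z_w$.

- If $\theta=\top$, then $\Phi_{mw}\ge g(\top)=\rho$.
- If $\theta\in[0,1]$, apply (4).
- If $\theta=\bot$, then $g\ge\rho/2$ makes the displayed bound equal to $1-g(z_w)$. Apply (3). ∎

### Proof of Theorem 2

Now woman w may take up to $q_w\ge K$ men. An acceptable pair (m,w) blocks if m is unmatched or strictly prefers w to his partner, and w has a vacancy or prefers m to one of her men.

Replace w by *seats* $(w,1),\dots,(w,q_w)$, each with w's list. In each man's list, put these seats in w's indifference class. Give seat (w,i) the fixed priority $i/q_w$, ordering equal priorities by a fixed rule. Run the mechanism of Section 3 on the seats. The men's priorities play no role, so the mechanism is deterministic.

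A blocking pair (m,w) would give a blocking pair of m and a seat of w, so the output is stable. Group strategy-proofness follows from (F3) as before.

Normalize the men as in Section 3, but keep all seats. Define low contracts and v(m) as above. If $m\in M^*(w)$ and s is a seat of w, then every contract that s weakly prefers to (m,s,0) is low. As with (2), this follows from the stability of $M^*$.

Put $c=(1+1/K)^{-K}$, $\rho=1-c$ and $g(t)=1-c^t$. Fix a man m, and let $w=M^*(m)$ and $q=q_w$. Let j be the largest index of a seat of w that holds no low contract, with $j=0$ if there is none. If $j\ge1$, stability at seat (w,j) gives $v(m)\ge j/q$. So in all cases $g(v(m))\ge1-c^{j/q}$.

Since $(1+1/q)^q\ge1/c$, we have $c^{-1/q}-1\le1/q$. Therefore

$$c^{j/q}-c=\sum_{i=j+1}^q\big(c^{(i-1)/q}-c^{i/q}\big)\le\frac1q\sum_{i=j+1}^qc^{i/q},$$

and so

$$g(v(m))+\frac1q\sum_{i=j+1}^q\big(1-g(i/q)\big)\ge\rho .$$

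Sum this over all men. Only seats holding low contracts appear, and each seat of w appears at most $q_w$ times. So each low contract in the outcome contributes at most 1, and each other contract in it contributes ρ. If the outcome has ℓ low contracts, we obtain

$$\rho n\le\rho|M|+c\ell.$$

A man m who is unmatched or holds a low contract prefers the level-1 contract with every seat of $M^*(m)$. So $M^*(m)$ is full. The full women have total capacity at most |M|, so $n-|M|+\ell\le|M|$. The two inequalities give $n\le(1+c)|M|$. ∎

## 5. Ties in the women's lists: proof of Theorem 1(b) and (c)

Here values are defined from the women's side. A contract (m,w,0) has value ⊤ if w strictly prefers m to $M^*(w)$. It has value $y_m$ if she is indifferent between them. Every other contract has value 0. A woman always prefers an outcome of larger value.

Let $g:[0,1]\to[0,1]$ be nondecreasing, and write $\rho=g(1)$. Split one unit for each contract of the woman-optimal stable matching ν as follows.

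- If the contract has value ⊤, the woman gets ρ and the man gets $1-\rho$.
- Otherwise the woman gets $g(y_m)$ and the man gets $1-g(y_m)$, where m is the man in the contract.

The shares sum to |M|. Every matched man gets at least $1-\rho$. A woman whose outcome has value t gets at least g(t). It suffices to show that every pair $(m,w)\in M^*$ receives at least ρ in expectation.

Fix such a pair and all priorities except $y_m$. Let θ be the value of w's best stable outcome in G − m. Then:

- by Lemma 5(2), w always gets at least $g(\theta)$;
- by Lemma 5(3) and (F2), m is matched in ν whenever $y_m>\theta$.

If $\theta=\top$, then w alone gets ρ. So assume $\theta\ne\top$.

**(b)** Take $g(t)=1-e^{-t}$, so $\rho=1-1/e$. The men are strict, so by (1) no contract has value ⊤. Reading ⊥ as 0, the pair's expected share is at least

$$1-e^{-\theta}+\int_\theta^1e^{-t}\,dt=\rho .$$

**(c)** Take $\rho=4/(5+\sqrt3)$, which is a root of $11\rho^2-20\rho+8=0$. Let

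$$g(t)=\max\{\rho/2,\ \rho-(1-\rho)(1-t)\}.$$

Then $\int_0^1g=\frac\rho2+\frac{\rho^2}{8(1-\rho)}=1-\rho$.

If $\theta\in[0,1]$, the expected share is at least $g(\theta)+(1-\theta)(1-\rho)\ge\rho$.

If $\theta=\bot$, then m is always matched. We claim that the pair always gets at least $1-g(y_m)$, which has mean ρ. This is immediate unless m's contract has value ⊤.

In that case the contract is some (m,w′,0), and by (1) m is indifferent between w′ and w. So he prefers (m,w,1), and w must be matched. She gets at least ρ/2. The pair therefore gets at least $1-\rho+\rho/2\ge1-g(y_m)$. ∎

## 6. Proof of Theorem 3

Take blocks $W_1,\dots,W_k$ of n women each. Fix one strict order on all the women, with earlier blocks first. There are kn men. Each independently draws a uniform *type* $i\in[k]$ and lists $W_1\cup\dots\cup W_i$ in the fixed order. Every woman is indifferent among all men.

A maximum matching that minimizes the sum of the men's ranks is stable, because no man prefers an unmatched woman to his outcome. So OPT is the maximum matching size. The number of men of each type has mean n and variance at most n. Matching type i into $W_i$ gives

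$$\mathbb E\,\mathrm{OPT}\ge k(n-\sqrt n).$$

Fix a mechanism that is strategy-proof in expectation. For $j\le i$, let $P_m(i,j)$ be the probability that m is matched into $W_1\cup\dots\cup W_j$ when he reports type i. The probability is over the coins and the other men's types.

Type i cannot gain by reporting type j, so $P_m(i,j)\ge P_m(j,j)$. Type j cannot gain by reporting type i, so equality holds. Hence the probability that m is matched into $W_j$ is the same number $x_{mj}$ for all types $i\ge j$.

Since $|W_j|=n$, we have $\frac{k-j+1}{k}\sum_mx_{mj}\le n$. The expected number of matched men of type i is $\frac1k\sum_m\sum_{j\le i}x_{mj}$, and it is also at most n. Therefore

$$\frac{\mathbb E|M|}{kn}\le\frac1k\sum_{i=1}^k\min\Big\{1,\sum_{j=1}^i\frac1{k-j+1}\Big\}.$$

As $k\to\infty$, the right side tends to $\int_0^1\min\{1,-\ln(1-s)\}\,ds=1-1/e$. Taking k and n large proves the theorem. ∎

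The proof does not use stability of the output. So it also raises the house allocation lower bound of [KMRZ] from 18/13 to the tight value e/(e−1).

## 7. Proof of Theorem 4

We first construct an instance whose *smallest* stable matching is hard to estimate. We then convert minimization to maximization.

### 7.1 Tools

A *unique game* is a loopless multigraph on a vertex set V, with each edge viewed as two opposite arcs. Each arc carries a permutation of [R], and opposite arcs carry inverse permutations. A labelling $\sigma:V\to[R]$ satisfies an arc (u,v) with permutation π if $\pi(\sigma(u))=\sigma(v)$. The *value* of the game is the largest fraction of arcs satisfied by a labelling.

The UGC [Kh], in its standard unweighted form [KR], says the following. For all $\zeta,\gamma>0$ there is an R for which it is NP-hard to distinguish value at least $1-\zeta$ from value at most γ. We need a degree bound that does not depend on ζ.

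**Lemma 7.** Assume the UGC. For every γ > 0 there is a D such that, for every ζ > 0 and a suitable R, this distinction is NP-hard on D-regular games.

*Proof.* We use the zig-zag construction [RVW]. For some $d=d(\gamma)$ there are polynomial-time constructible d-regular expanders on every number of vertices, with all nontrivial normalized eigenvalues at most γ/4 in absolute value. Loops and parallel edges are allowed in them.

Start from a game with gap $(1-\zeta,\gamma/2)$. The new vertices are its arcs. For each old vertex, place an expander on the *cloud* of arcs leaving it. A new arc consists of an expander step to some old arc a, the reversal $a\mapsto\bar a$, and another expander step. It carries the permutation $\pi_a$. The new game is $d^2$-regular. Labelling each cloud like its old vertex shows that the value does not decrease.

Conversely, take any new labelling, and let $f(a)\in\mathbb R^R$ be the unit vector of a's label. Let $f_1(a)$ be the average of f over a's expander neighbours, and let $f_2(a)$ be its average over a's cloud. In the $L^2$ norm over uniform a, we have $\|f_1\|,\|f_2\|\le1$ and $\|f_1-f_2\|\le\gamma/4$. So the satisfied fraction is

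$$\mathbb E_a\langle\pi_af_1(a),f_1(\bar a)\rangle\le\mathbb E_a\langle\pi_af_2(a),f_2(\bar a)\rangle+\gamma/2 .$$

The last expectation is the expected value of the old labelling drawn independently from the cloud averages. It is at most the old game's value. ∎

Let $\mathbb P_p$ be the law of a random set $S\subseteq[R]$ that contains each element independently with probability p. For a family $\mathcal F$ of subsets, let $\mathrm{Inf}^p_i(\mathcal F)$ be the probability that exactly one of $S\cup\{i\}$ and $S\setminus\{i\}$ lies in $\mathcal F$. Put $I^p=\sum_i\mathrm{Inf}^p_i$. We use two known facts about families closed under taking subsets; see [Ta] for both.

- **Margulis–Russo formula.** $\frac{d}{dp}\mathbb P_p(\mathcal F)=-I^p(\mathcal F)$.
- **Consequence of Talagrand's inequality.** For all ε, k and J there is a τ > 0, independent of R, with the following property. If $1/k\le p\le1-1/k$, $\varepsilon\le\mathbb P_p(\mathcal F)\le1-\varepsilon$ and $I^p(\mathcal F)\le J$, then $\mathrm{Inf}_i^p(\mathcal F)\ge\tau$ for some i.

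### 7.2 The primary instance

Fix a small ε > 0 and an even integer $k\ge1/\varepsilon$. Fix rationals $\alpha_1,\dots,\alpha_k\ge0$ with $1-\varepsilon\le\sum_q\alpha_q\le1$, and a positive integer C such that every $C\alpha_q$ is an integer. The integer L will come from Lemma 8. Given a regular unique game, create the following agents.

- **Women:** C copies of (v,y), for each $v\in V$ and $y\in[k]^R$. Their number is $N=Ck^R|V|$.
- **Men of round** $q\in[k]$: $C\alpha_q$ copies of (v,x,q), for each $v\in V$ and $x\in[k]^R$. The *set* of this man is $S=\{i:x_i\le q-2\}$.

Consider a walk from v to v′, possibly of length 0, whose permutations compose to π. It *links* the man (v,x,q) to the woman (v′,y) if

$$y_{\pi(i)}\le q-1\quad\text{for all }i\in S.\tag{6}$$

The *distance* of a man and a woman is the least length of a linking walk. They are mutually acceptable if their distance is at most L. Men prefer smaller distance and are indifferent at equal distance. The women's orders are specified in Section 7.4.

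### 7.3 Soundness

**Lemma 8.** There are γ > 0 and L, depending only on ε and k, with the following property. If the game has value at most γ, then every stable matching leaves at most 5εN women unmatched, whatever the women's orders are.

*Proof.* Put $J=8k/\varepsilon$, and take τ from Talagrand's inequality. Set

$$\gamma=\frac\varepsilon4\Big(\frac{\tau}{2J}\Big)^2,\qquad \Delta=\Big\lceil\frac{32k}{\varepsilon\tau}\Big\rceil .$$

Let $j_0=0$ and $j_{s+1}=2j_s+\Delta$, and put $L=j_{\lceil1/\varepsilon\rceil}$.

Fix a stable matching. Let $T_v$ be the set of y for which some copy of (v,y) is unmatched. Let $V_0=\{v:|T_v|\ge\varepsilon k^R\}$. Let $V_j$ be the set of vertices within graph distance j of $V_0$, and put $a_j=|V_j|/|V|$.

**Claim.** For every round q and every j with $j+\Delta\le L$, at least $(a_j-2\varepsilon)\alpha_qN$ men of round q are located in $V_j$ and have an unmatched woman at distance at most $j+\Delta$.

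*Proof of the claim.* If $q\le2$, the men's sets are empty and the claim is immediate. Let $q\ge3$.

Let $\mathcal F_v^r$ be the family of sets S for which (6) holds for some walk of length at most r from v to some v′, and some $y\in T_{v'}$. This family is closed under subsets and grows with r. Prepending the opposite arc to a walk shows that every arc (u,v) with permutation π satisfies

$$\pi\mathcal F_u^r\subseteq\mathcal F_v^{r+1}.\tag{7}$$

Put $p_0=(q-2)/k$ and $p_1=(q-1)/k$. The set of a random round-q man has law $\mathbb P_{p_0}$. For uniform y, the set $\{i:y_{\pi(i)}\le q-1\}$ has law $\mathbb P_{p_1}$. Hence $\mathbb P_{p_1}(\mathcal F_v^j)\ge\varepsilon$ for every $v\in V_j$.

Let
$$X=\{v\in V_j:\mathbb P_{p_0}(\mathcal F_v^{j+\Delta})<1-\varepsilon\}.$$
It suffices to show $|X|\le\varepsilon|V|$. Suppose not. By monotonicity in p and r,

$$\varepsilon\le\mathbb P_p(\mathcal F_v^r)\le1-\varepsilon\qquad(v\in X,\ \ p_0\le p\le p_1,\ \ j\le r\le j+\Delta).\tag{8}$$

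Write $I_v=I^p(\mathcal F_v^r)$ and $\delta_v=\mathbb P_p(\mathcal F_v^{r+1}\setminus\mathcal F_v^r)$. Choose $p\in[p_0,p_1]$ and $r\in\{j,\dots,j+\Delta-1\}$ uniformly. For each v, the mean of $I_v$ is at most k by the Margulis–Russo formula. The mean of $\delta_v$ is at most 1/Δ by telescoping. So we can fix p and r such that, over uniform v,

$$\mathbb E_vI_v\le2k,\qquad\mathbb E_v\delta_v\le2/\Delta .$$

Call an arc (u,v) *useful* if

$$u\in X,\qquad I_u\le J,\qquad I_v\le J,\qquad\delta_u+\delta_v\le\tau/(2k).$$

By regularity and Markov's inequality, each of the last three conditions fails on at most an ε/4 fraction of the arcs. So more than an ε/4 fraction of the arcs are useful.

Take a useful arc (u,v) with permutation π. By (8), some coordinate i has influence at least τ on $\mathcal F_u^r$. By (7), applied in both directions, the symmetric difference of $\pi\mathcal F_u^r$ and $\mathcal F_v^r$ has measure at most $\delta_u+\delta_v$. Since $\min\{p,1-p\}\ge1/k$, changing a family on measure δ changes each influence by at most kδ. So π(i) has influence at least τ/2 on $\mathcal F_v^r$.

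Label each vertex v independently by a uniformly random coordinate of influence at least τ/2 on $\mathcal F_v^r$, or arbitrarily if there is none. Each end of a useful arc has at most $2J/\tau$ such coordinates. So the expected satisfied fraction exceeds $\frac\varepsilon4\big(\frac{\tau}{2J}\big)^2=\gamma$. This contradiction proves the claim.

Sum the claim over q. At least $(a_j-3\varepsilon)N$ men located in $V_j$ have an unmatched woman at distance at most $j+\Delta$. By stability, each of them is matched at distance at most $j+\Delta$. His partner is therefore located in $V_{2j+\Delta}$. So the number of unmatched women located in $V_{2j+\Delta}$ is at most

$$(a_{2j+\Delta}-a_j+3\varepsilon)N .$$

Some $s<\lceil1/\varepsilon\rceil$ has $a_{j_{s+1}}-a_{j_s}\le\varepsilon$. Taking $j=j_s$ shows that at most 4εN women located in $V_0$ are unmatched. By the definition of $V_0$, at most εN others are unmatched. ∎

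### 7.4 Completeness

We use two versions of the primary instance.

**One-sided version** ($\kappa=1-1/e$). Let Q be the largest integer with $\sum_{q\le Q}1/(k-q+1)\le1$. Put $\alpha_q=1/(k-q+1)$ for $q\le Q$, and $\alpha_q=0$ otherwise. Take k large enough that $\sum_q\alpha_q\ge1-\varepsilon$ and $Q/k\le\kappa+\varepsilon$. All women follow one strict order on the men, with earlier rounds first.

**Two-sided version** ($\kappa=1/2$). Put $\alpha_{k/2+1}=1$ and all other $\alpha_q=0$. Each woman is indifferent among her acceptable men.

**Lemma 9.** If the game is D-regular and has value at least $1-\varepsilon/(LD^L)$, then the primary instance has a stable matching of size at most $(\kappa+4\varepsilon)N$.

*Proof.* Fix an optimal labelling σ. Call a vertex *bad* if some walk of length at most L from it uses an unsatisfied arc. For each $s\le L$, at most $\varepsilon|V|/L$ walks of length s end with an unsatisfied arc. So at most $\varepsilon|V|$ vertices are bad.

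The *digit* of an agent at v is coordinate σ(v) of that agent's string x or y. Temporarily delete all agents at bad vertices and, for each q, all round-q men with digit q − 1. This deletes at most 3εN agents.

Walks of length at most L from the remaining vertices carry labels to labels. So (6) gives:

$$\text{a remaining round-}q\text{ man with digit}\le q-2\text{ accepts only women with digit}\le q-1.\tag{9}$$

We now match all remaining round-q men whose digit is at least q. Each is matched to a woman at his own vertex whose string agrees with his outside the digit. Such a pair has distance 0, so these men are in no blocking pair.

*One-sided version.* Fix the vertex, the coordinates outside the digit, and a round $q\le Q$. There are $(k-q+1)C\alpha_q=C$ such men. Match them to the C women with digit q. The whole matching has size at most $QN/k$. By (9), every remaining woman acceptable to an unmatched man is matched to a man of an earlier round. So the matching is stable.

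*Two-sided version.* Match each man with digit greater than k/2 to a woman whose digit is smaller by k/2. The size is at most N/2. By (9), every remaining woman acceptable to an unmatched man is matched. Women are indifferent, so the matching is stable.

In either version, break all ties of the primary instance, putting each matched agent's partner first in their tie. Our matching is then stable in the strict market on the remaining agents. Restore the deleted agents one at a time. By Lemma 5(1), the size of the stable matchings grows by at most 3εN in total. A stable matching of the resulting strict market is stable in the primary instance. ∎

### 7.5 From minimum to maximum

Let P be the number of primary men, so $(1-\varepsilon)N\le P\le N$. Extend the instance in two ways.

- Give each primary man a *reserve* woman, whom he ranks last and who accepts only him.
- Add N *filler* men, each indifferent among all primary women. Every primary woman ranks the fillers last, in one fixed strict order.

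In a stable matching of the extended instance, every primary man is matched, since otherwise he blocks with his reserve. Every primary woman is matched, since otherwise she blocks with an unmatched filler. The pairs of primary agents form a stable matching $M_0$ of the primary instance, and the total size is $N+P-|M_0|$.

Conversely, every stable $M_0$ extends to a stable matching of this size. Send the unmatched primary men to their reserves, and match the unmatched primary women to the highest-ranked fillers. Hence

$$\mathrm{OPT}=N+P-\min_{M_0\text{ stable}}|M_0| .$$

Choose the constants in the following order:

1. ε, then k, the $\alpha_q$ and C;
2. γ and L from Lemma 8;
3. D from Lemma 7;
4. $\zeta=\varepsilon/(LD^L)$, and then R.

The reduction takes polynomial time. If the game has value at least $1-\zeta$, Lemma 9 gives $\mathrm{OPT}\ge(2-\kappa-5\varepsilon)N$. If it has value at most γ, Lemma 8 gives $\mathrm{OPT}\le(1+5\varepsilon)N$. As $\varepsilon\to0$, the gap tends to $2-\kappa$. This is 1 + 1/e in the one-sided version and 3/2 in the two-sided version.

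Finally, consider capacity K in the one-sided version. Multiply C by K, and split the primary men into groups of K. Let each group share its K reserves, tied at the end of its members' lists. The reserves rank the group by the common order. The formula for OPT is unchanged.

All women now come in groups of K identical copies that are tied in every man's list. Merging each group into one woman of capacity K preserves stability in both directions, and so preserves OPT. This completes the proof of Theorem 4. ∎

## 8. What remains open

Theorem 1(b) is optimal, and Theorem 2 is computationally optimal in the limit $K\to\infty$ under the UGC. I do not claim that the constants in Theorem 1(a) and (c) are optimal. Assuming the UGC and NP ⊄ BPP, the best polynomial-time strategy-proof ratio with ties only on the men's side lies between 1.367 and 1.401. With ties on both sides, the best strategy-proof ratio lies between 1.581 and 1.684.
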